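\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Semigroups of subexponential growth and groups of fractions]{Cancellative semigroups of subexponential growth and their groups of fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{growth function, cancellative semigroup, group of fractions, wreath product}

\begin{abstract}
We construct a 2-generated cancellative semigroup of subexponential growth whose group of fractions has exponential growth. This answers a question of Grigorchuk. More generally, let $Q$ be the group of fractions of a countable cancellative semigroup of locally subexponential growth. We show that $Q\wr\Z$ embeds in the group of fractions of a 2-generated cancellative semigroup of subexponential growth. The proof uses wreath products with a sparse generating sequence.
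\end{abstract}

\maketitle

\section{Introduction}

R. I. Grigorchuk \cite{G3} proved that a finitely generated cancellative semigroup has polynomial growth if and only if it has a virtually nilpotent group of fractions. Thus polynomial growth passes from a semigroup to its group of fractions. A cancellative semigroup of subexponential growth also has a group of fractions, and Grigorchuk asked whether this group can have exponential growth. The question is Problem (G6) in the list of G. Baumslag, A. Myasnikov and V. Shpilrain \cite{BMS}. We know of no earlier solution.

L. Bartholdi and A. Erschler \cite{BE2} showed that countable groups of locally subexponential growth are subgroups of finitely generated groups of subexponential growth. A. Alahmadi, H. Alsulami, S. K. Jain and E. Zelmanov \cite{AAJZ} obtained the corresponding theorems for algebras and semigroups. Their method is to store countably many data in one element of a wreath product, spread so thinly that words of a given length feel only a few of them. The semigroups constructed in \cite{AAJZ} have a zero, so they are not cancellative.

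In this paper, we
\begin{enumerate}
\item answer Grigorchuk's question affirmatively, with a 2-generated semigroup whose group of fractions is torsion free;
\item prove an embedding theorem which shows that such groups of fractions can contain a wide range of wreath products;
\item give an upper bound for the growth of our example, and a lower bound for the growth of any example.
\end{enumerate}

Our construction has two steps. First we store along a sequence infinitely many finite quotients of $\Z^2$. Every element of a positive cone dies in some of these quotients, while one fraction of positive elements survives in all of them. This is what separates the semigroup from the group. Then, for the embedding theorem, we apply the method of \cite{AAJZ} and store the generators of a given semigroup along a much sparser sequence.

Several other ingredients are borrowed. The permutations we use are variants of the generators of the Grigorchuk groups \cite{G1}, of their torsion free covers \cite{G2}, and of the spinal groups of \cite{BS}. The counting in Lemma \ref{contraction} goes back to \cite{G1}. Permutational wreath products over such actions were introduced into the study of growth in \cite{BE1}. Lemma \ref{two} is a trick of B. H. Neumann and H. Neumann \cite{NN}, and Lemma \ref{derived} adapts an idea from \cite{BE2}.

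\section{Definitions and Main Results}

All semigroups have an identity, which is adjoined if necessary. Permutations act on the right, and $[x,y]=x^{-1}y^{-1}xy$. We write $\N$ for the additive semigroup of nonnegative integers and $Q\wr\Z$ for the restricted wreath product.

For a semigroup $S$ with a fixed finite generating set, let $g_S(n)$ be the number of elements that are products of at most $n$ generators. The limit of $g_S(n)^{1/n}$ exists and equals the infimum of this sequence. The growth of $S$ is \underline{subexponential} if the limit is $1$, and \underline{exponential} otherwise. For a group we use a symmetric generating set. A semigroup has \underline{locally subexponential growth} if all its finitely generated subsemigroups have subexponential growth.

A cancellative semigroup $P$ of locally subexponential growth has no free subsemigroup of rank 2. Hence it satisfies both Ore conditions and has a \underline{group of fractions} $PP^{-1}=P^{-1}P$. If $P$ lies in a group, then its group of fractions is the subgroup generated by $P$.

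Our main result is the following embedding theorem.

\begin{theorem}\label{T1}
Let $P$ be a countable cancellative semigroup of locally subexponential growth, and let $Q$ be its group of fractions. Then $Q\wr\Z$ embeds in the group of fractions of a 2-generated cancellative semigroup of subexponential growth.
\end{theorem}

The group $Q\wr\Z$ has exponential growth whenever $Q$ is finitely generated and nontrivial. So Theorem \ref{T1} answers Grigorchuk's question. The simplest case of the construction has additional properties.

\begin{theorem}\label{T2}
There exist a 2-generated cancellative semigroup $S$ and a constant $\kappa>0$ such that
\[
\log g_S(n)\le n\,e^{-\kappa(\log n)^{1/3}}\quad\text{for all large }n,
\]
while the group of fractions of $S$ contains $\Z\wr\Z$ and therefore has exponential growth. This group is right orderable, and in particular torsion free.
\end{theorem}

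Let $\mathcal F$ be the class of groups that embed in groups of fractions of finitely generated cancellative semigroups of subexponential growth.

\begin{corollary}\label{C}
The class $\mathcal F$ contains all countable groups of locally subexponential growth. It is closed under the operation $Q\mapsto Q\wr\Z$ and under countable direct sums. In particular, there is one 2-generated cancellative semigroup of subexponential growth whose group of fractions contains all the groups $(\cdots((\Z\wr\Z)\wr\Z)\cdots)\wr\Z$.
\end{corollary}

An elementary argument with F{\o}lner sets shows that an example cannot grow too slowly.

\begin{theorem}\label{T3}
Let $S$ be a finitely generated cancellative semigroup such that $\liminf_{n\to\infty} n^{-1/2}\log g_S(n)=0$. Then the group of fractions of $S$ has subexponential growth.
\end{theorem}

We do not know where the threshold lies between the bounds of Theorems \ref{T2} and \ref{T3}.

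\section{Wreath Products}

We call the integers $k\ge0$ \underline{levels} and assign a type to each of them. Level $0$ has type $*$. The remaining levels are cut into consecutive blocks, numbered $J=1,2,\dots$. Block $J$ consists of $J+1$ levels, of types
\[
0,\ 1,\ \dots,\ J-1,\ *
\]
in this order. Let $k_J$ be the last level of block $J$, and let $k_0=0$.

To each level $k$ we attach a modulus $m_k$ and a surjective homomorphism $\pi_k:\Z^2\to\Z$:
\[
\begin{array}{lll}
m_k=2, & \pi_k(\delta,h)=\delta, & \text{if $k$ has type }*;\\[2pt]
m_k=2^{j+1}, & \pi_k(\delta,h)=h+2^j\delta, & \text{if $k$ has type }j.
\end{array}
\]
Put $u_k=m_k/2$. Consider the vectors
\[
s=(0,1),\qquad s'=(1,1),\qquad d=s'-s=(1,0).
\]
The semigroup generated by $s$ and $s'$ consists of the vectors $(\delta,h)$ with $0\le\delta\le h$.

\begin{lemma}\label{kill}
\begin{enumerate}
\item $\pi_k(d)=u_k$ for every level $k$.
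\item If $0\le\delta\le h<2^J$, then $\pi_k(\delta,h)\equiv0\pmod{m_k}$ for some level $k$ of block $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate. If $\delta$ is even, take the level of type $*$. If $\delta$ is odd, then $h\ge1$, so $h$ is an odd multiple of $2^j$ for some $j<J$. Then $h+2^j\delta\equiv0\pmod{2^{j+1}}$, and we take the level of type $j$.
\end{proof}

Let $K$ be a group generated by a countable subsemigroup $K^+$. Fix an element $\tau\in K^+$ and a sequence $b_1,b_2,\dots$ that generates the semigroup $K^+$.

Let $X$ be the set of finitely supported integer sequences $x=(x_0,x_1,\dots)$. Write $\bar x$ for the image of $x$ in $\bar X=\bigoplus_k\Z/m_k\Z$, and $\xi$ for the zero element of $\bar X$. We define three kinds of permutations of $\Omega=X\times K$.

\begin{itemize}
\item The permutation $a$ adds $1$ to $x_0$.
\item A vector $v\in\Z^2$ acts as follows. Let $i$ be the first index with $x_i\not\equiv0\pmod{m_i}$. If $i$ exists and $x_i\equiv u_i\pmod{m_i}$, then $v$ adds $\pi_{i+1}(v)$ to $x_{i+1}$. Otherwise $v$ fixes the point. This is an action of $\Z^2$, and as a permutation $d=s's^{-1}$.
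\item A function $f:\bar X\to K$ acts by $(x,p)\mapsto(x,pf(\bar x))$. We identify an element $q\in K$ with the function that equals $q$ at $\xi$ and $1$ elsewhere.
\end{itemize}

The group $H$ generated by $a,s,s'$ acts on $\bar X$. For $g\in H$, the permutation $gfg^{-1}$ is the function $\bar x\mapsto f(\bar xg)$. Thus all our permutations lie in a copy of the unrestricted wreath product $K^{\bar X}\rtimes H$.

Now let $2\le J_1<J_2<\cdots$ be integers, to be chosen in Section 4. We call the levels $n_l=k_{J_l}-1$ \underline{marked}. We have $m_{n_l}=2^{J_l}\ge4$, so $u_{n_l}\not\equiv1\pmod{m_{n_l}}$. Let $e_l\in\bar X$ have entry $1$ in position $n_l$ and zeros elsewhere. Define $c:\bar X\to K$ by $c(e_l)=b_l$ for $l\geq 1$, and $c=1$ at all other points.

Let $S^{(c)}$ be the semigroup, and $G^{(c)}$ the group, generated by
\[
a,\quad s,\quad s',\quad \tau,\quad c.
\]
We also allow the case in which no level is marked and $c$ is omitted. Then we write $S^{(0)}$ and $G^{(0)}$. These semigroups are cancellative, since they lie in groups.

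\begin{lemma}\label{orbit}
The group $H$ is transitive on $\bar X$. The orbit of $\xi$ under the element $[a,d]$ is infinite.
\end{lemma}

\begin{proof}
We show by induction on $k$ that two points $x,y\in\bar X$ which agree in all positions $>k$ lie in one orbit. For $k=0$ use $a$. Suppose that $x$ and $y$ agree in all positions $>k+1$. By the induction assumption, $x$ can be moved to $(0,\dots,0,u_k,x_{k+1},x_{k+2},\dots)$. A suitable $v\in\Z^2$ replaces $x_{k+1}$ by $y_{k+1}$. The induction assumption then takes the resulting point to $y$.

By Lemma \ref{kill}(1), the same argument shows that $\langle a,d\rangle$ is transitive on the infinite set of points with $x_k\in\{0,u_k\}$ for all $k$. Both $a$ and $d$ act on $\bar X$ as involutions. So $[a,d]$ acts as $(ad)^2$, which generates a subgroup of finite index in the image of $\langle a,d\rangle$. Hence its orbit through $\xi$ is infinite.
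\end{proof}

\begin{lemma}\label{wreath}
\begin{enumerate}
\item Let $R$ be the normal closure of $\tau$ in $K$. Then the commutator subgroup of $G^{(c)}$ contains $[R,R]\wr\Z$.
\item Let $K$ be the infinite cyclic group generated by $\tau$. Then the commutator subgroup of $G^{(0)}$ contains $\Z\wr\Z$, and $G^{(0)}$ preserves a total order on $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $g_l\in H$ with $\xi g_l=e_l$. The function $g_lcg_l^{-1}$ has the value $b_l$ at $\xi$. So conjugation by it acts on the copy of $K$ at $\xi$ as conjugation by $b_l$. The elements $b_l$ generate $K$, and therefore $G^{(c)}$ contains the copy of $R$ at $\xi$. By Lemma \ref{orbit}, the conjugates of $[R,R]$ by the powers of $[a,d]$ are supported at distinct points. Hence $[R,R]$ and $[a,d]$ generate $[R,R]\wr\Z$.

(2) The element $[\tau,a]$ is a finitely supported function $\bar X\to\Z$ that does not vanish at $\xi$. The finitely supported functions on the orbit of $\xi$ under $[a,d]$ form a free module of rank one over the group ring of $\langle[a,d]\rangle$. So the conjugates of $[\tau,a]$ by the powers of $[a,d]$ are linearly independent, and these two elements generate $\Z\wr\Z$.

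Order $\Omega=X\times\Z$ lexicographically, reading $x_0,x_1,\dots$ first and the coordinate in $K=\Z$ last. Each generator adds to each coordinate an amount that depends only on the preceding coordinates. Hence it preserves the order.
\end{proof}

The next two lemmas explain why it is enough to control commutator subgroups.

\begin{lemma}\label{two}
Let $S$ be the semigroup, and $G$ the group, generated by permutations $g_1,\dots,g_r$ of a set $\Omega$. There exist permutations $t,\varphi$ of $\Z\times\Omega$ with the following properties.
\begin{enumerate}
\item The semigroup $T$ generated by $t,\varphi$ satisfies $g_T(n)\le(n+1)g_S(n)^{2^{r+1}}$.
\item The group generated by $t,\varphi$ contains a copy of $[G,G]$.
\item If $G$ preserves a total order on $\Omega$, then $t$ and $\varphi$ preserve the lexicographic order on $\Z\times\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=2^{r+1}$. Let $t$ add $1$ to the first coordinate. Let $\varphi$ act on the fibre $\{y\}\times\Omega$ as $g_i$ if $y\equiv2^i\pmod m$ with $1\le i\le r$, and trivially on the other fibres. Part (3) is clear.

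A word of length $\le n$ in $t,\varphi$ acts as $(y,\omega)\mapsto(y+e,\omega w_y)$. Here $0\le e\le n$, and $w_y$ is a product of at most $n$ generators of $S$ that depends only on $y$ modulo $m$. This gives (1).

The element $\varphi_i=t^{2^i}\varphi t^{-2^i}$ acts as $g_i$ on the fibres $y\equiv0$. Let $i\ne j$ and $1\le k,l\le r$. The congruence $2^k-2^i\equiv2^l-2^j\pmod m$ forces $2^k+2^j=2^l+2^i$, whence $k=i$ and $l=j$. So $[\varphi_i,\varphi_j]$ acts as $[g_i,g_j]$ on the fibres $y\equiv0$ and trivially elsewhere. The conjugates of these commutators under $\langle\varphi_1,\dots,\varphi_r\rangle$ generate a copy of $[G,G]$.
\end{proof}

\begin{lemma}\label{derived}
Let $P$ and $Q$ be as in Theorem \ref{T1}. There exist a group $K$, a countable subsemigroup $K^+$ of locally subexponential growth that generates $K$, and an element $\tau\in K^+$ such that $Q$ embeds in $[R,R]$, where $R$ is the normal closure of $\tau$ in $K$.
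\end{lemma}

\begin{proof}
For $\nu\ge1$ cut $[0,\nu)$ into $\nu^2$ half-open intervals of length $1/\nu$. The group $K_\nu=Q\wr\Sym(\nu^2)$ acts on $[0,\infty)\times Q$. An element permutes these intervals by translations and, over each interval, multiplies the second coordinate on the right by an element of $Q$, called the label. If $\nu$ divides $\nu'$, then $K_\nu\subseteq K_{\nu'}$.

Let $K=\bigcup_\nu K_\nu$, and let $K^+$ consist of the elements with all labels in $P$. Then $K^+$ generates $K$. A finite subset of $K^+$ lies in $P_0\wr\Sym(\nu^2)$ for some $\nu$ and some finitely generated $P_0\subseteq P$. So $K^+$ has locally subexponential growth.

Let $\Sigma\subseteq K^+$ be the group of elements with trivial labels. Every element of $\Sym(\nu^2)$ becomes an even permutation in $K_{2\nu}$. Thus $\Sigma$ is a directed union of alternating groups, and so it is simple and perfect. Choose $1\neq\tau\in\Sigma$. Then $\Sigma\subseteq[R,R]$.

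Let $U=(Q/[Q,Q])\otimes\Q$. For $g\in K_\nu$ let $I(g)\in U$ be $1/\nu$ times the sum of the classes of the labels of $g$. This does not depend on $\nu$, and $I:K\to U$ is a homomorphism. We claim that $\ker I\subseteq[R,R]$.

Let $I(g)=0$. After replacing $\nu$ by a multiple, we may assume that $\nu\ge2$ and that the product of the labels of $g$ lies in $[Q,Q]$. After multiplying by an element of $\Sigma$, we may assume that $g$ fixes all intervals. For $i\neq j$, let $f_{ij}(q)$ have label $q$ on the $i$th interval, label $q^{-1}$ on the $j$th, and trivial labels elsewhere. It is a commutator of an element of $K$ with a transposition, so it lies in $R$. For $l\ne i,j$ and the transposition $\sigma=(i\,j)$ we have
\[
f_{ij}(q)=f_{il}(q)\,\sigma f_{il}(q)^{-1}\sigma\in[R,R].
\]
Multiplying $g$ by elements $f_{1j}(q)$, we can make all its labels trivial except the first, which then lies in $[Q,Q]$. Finally, the only label of $[f_{12}(q),f_{13}(q')]$ that can be nontrivial is the first one, and it equals $[q,q']$. This proves the claim.

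It remains to embed $Q$ in $\ker I$. Choose elements $q_1,q_2,\dots\in Q$, finitely or infinitely many, whose classes form a basis of $U$. Let $\theta_i:Q\to\Q$ be the coordinate homomorphisms. For $\rho\in\Q$ let $\psi_i(\rho)\in K$ act on $[i,i+1)\times Q$ by
\[
(i+y,\ p)\longmapsto\bigl(i+y+\rho-\lfloor y+\rho\rfloor,\ p\,q_i^{\lfloor y+\rho\rfloor}\bigr),\qquad 0\le y<1,
\]
and trivially elsewhere. Then $\psi_i:\Q\to K$ is a homomorphism, and $I(\psi_i(\rho))$ is $\rho$ times the class of $q_i$. Let $\psi_0(q)$ have the label $q$ on $[0,1)$ and act trivially elsewhere. The map
\[
q\longmapsto\psi_0(q)\prod_{i\ge1}\psi_i(-\theta_i(q))
\]
is an injective homomorphism from $Q$ to $\ker I$.
\end{proof}

\section{Growth of the Semigroups $S^{(c)}$}

Let $\Omega_k$ be the set of points $(x_k,x_{k+1},\dots;p)$, so that $\Omega_0=\Omega$ and $\Omega_k=\Z\times\Omega_{k+1}$. The formulas of Section 3, with the indices below $k$ dropped, define permutations $a,s,s',c$ and $q\in K$ of $\Omega_k$. Here $a$ adds $1$ to $x_k$, and $c$ retains only the values $b_l$ with $n_l\ge k$. A \underline{word of level $k$} is a word, without inverses, in the letter $a$ and the \underline{directed letters}
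\[
s,\ s',\ c,\ \tau,\ b_1,\ b_2,\ \dots,
\]
regarded as a permutation of $\Omega_k$.

The letters $s,s',c$ commute with each other and with $K$. Indeed, $\Z^2$ moves only points whose first nonzero residue is $u_i$. The element $c$ moves only points whose first nonzero residue is $1$ and stands at a marked level. The group $K$ moves only points all of whose residues are zero. These three sets are disjoint, and each is invariant under all directed letters.

The directed letters do not change $x_k$, and their action depends on $x_k$ only modulo $m_k$. So they commute with $a^{m_k}$. By moving powers of $a^{m_k}$ to the right end, we bring any word of level $k$ to the \underline{reduced form}
\begin{equation}\label{reduced}
w=a^{r_0}z_1a^{r_1}z_2\cdots z_\mu a^{r_\mu}.
\end{equation}
Here the $z_i$ are nonempty words in directed letters, $0<r_i<m_k$ for $0<i<\mu$, and $0\le r_0<m_k$ if $\mu>0$. We call $z_1,\dots,z_\mu$ the \underline{syllables} of $w$. Reduction changes neither the directed letters nor the sum $r(w)=r_0+\dots+r_\mu$.

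For a syllable $z$ let $v(z)=(\delta,h)$ be the sum of the vectors $s,s'$ occurring in it. Thus $h$ is the number of these letters, and $0\le\delta\le h$. Let $e(z)$ be the number of letters $c$ in $z$. On the fibre $\{y\}\times\Omega_{k+1}$ the syllable $z$ acts as the following word of level $k+1$, where congruences are modulo $m_k$:
\begin{equation}\label{section}
z|_y=\begin{cases}
z&\text{if }y\equiv0,\\
a^{\pi_{k+1}(v(z))}&\text{if }y\equiv u_k,\\
b_l^{\,e(z)}&\text{if }y\equiv1\text{ and }k=n_l,\\
\text{the empty word}&\text{otherwise.}
\end{cases}
\end{equation}
Consequently the word \eqref{reduced} acts by $(y,\omega)\mapsto(y+r(w),\omega w_y)$, where $w_y$ is the reduced form of
\begin{equation}\label{wy}
z_1|_{y+r_0}\;z_2|_{y+r_0+r_1}\cdots z_\mu|_{y+r_0+\dots+r_{\mu-1}}.
\end{equation}
The permutation $w$ is determined by $r(w)$ and the $m_k$ permutations $w_y$ with $0\le y<m_k$.

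Now fix a word of length at most $n$ in the generators of $S^{(c)}$. Let $\W_0$ consist of its reduced form. Let $\W_{k+1}$ be the indexed family of all words $w_y$ with $w\in\W_k$ and $0\le y<m_k$. The family $\W_k$ has
\[
N_k=m_0m_1\cdots m_{k-1}
\]
members, and $N_0+\dots+N_k\le2N_k$. Let $\mu_k$ be the total number of syllables in $\W_k$.

For each syllable of $\W_k$, the first case of \eqref{section} occurs for exactly one $y$, and so does the second. The same is true of the third case if $k$ is marked. Hence:
\begin{enumerate}
\item[(a)] each family $\W_k$ contains at most $n$ letters $s,s',c$ altogether;
\item[(b)] if there are $l$ marked levels below $k$, then $\W_k$ contains at most $(l+1)n$ directed letters, all of them among $s,s',c,\tau,b_1,\dots,b_l$;
\item[(c)] if $k$ is not marked, then the syllables of $\W_{k+1}$ are obtained by dividing the syllables of $\W_k$ into groups and concatenating each group.
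\end{enumerate}

The next lemma is where the absence of inverses is used.

\begin{lemma}\label{contraction}
Let $0\le I<J$, and suppose that no level $k$ with $k_I\le k<k_J$ is marked. Then
\[
\mu_{k_J}\le(2/3)^{J-I}(\mu_{k_I}+n)+2N_{k_J}.
\]
\end{lemma}

\begin{proof}
Let $k_I\le k<k_J$. Call a syllable $z$ of $\W_k$ \underline{idle} if $\pi_{k+1}(v(z))\equiv0\pmod{m_{k+1}}$, and let $\lambda_k$ be the number of idle syllables. Consider a word \eqref{wy}. Between any two consecutive syllables of its reduced form, it has a factor $a^{\pi_{k+1}(v(z))}$ with $z$ not idle. The $N_{k+1}$ words \eqref{wy} contain $\mu_k-\lambda_k$ such factors in total. So $\mu_{k+1}\le\mu_k-\lambda_k+N_{k+1}$, that is,
\begin{equation}\label{idle}
\lambda_k\le\mu_k-\mu_{k+1}+N_{k+1}.
\end{equation}

Fix $i$ with $I<i\le J$, and put $\Delta=\mu_{k_{i-1}}-\mu_{k_i}$. By (c), the syllables of $\W_{k_i}$ are concatenations of groups of syllables of $\W_{k_{i-1}}$. We divide the syllables of $\W_{k_{i-1}}$ into three classes.

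The first class consists of the syllables that lie in groups of size at least 2. There are at most $2\Delta$ of them.

The second class consists of the remaining syllables $z$ with $v(z)=(\delta,h)$ and $h\ge2^i$. By (a), there are at most $n/2^i$ of them.

Every other syllable occurs unchanged, as a whole syllable, in each family $\W_k$ with $k_{i-1}\le k\le k_i$. By Lemma \ref{kill}(2), it is idle for some $k$ with $k_{i-1}\le k<k_i$. Summing \eqref{idle} over these $k$, we see that the third class has at most $\Delta+2N_{k_i}$ members.

Thus $\mu_{k_{i-1}}\le3\Delta+n/2^i+2N_{k_i}$, which gives
\[
\mu_{k_i}\le\frac23\mu_{k_{i-1}}+\frac{n}{3\cdot2^i}+\frac23N_{k_i}.
\]
Apply this for $i=I+1,\dots,J$. The terms with $N_{k_i}$ contribute at most $2N_{k_J}$. The terms with $n$ contribute at most
\[
\sum_{i=I+1}^J\Big(\frac23\Big)^{J-i}\frac n{3\cdot2^{i-I}}
\le\Big(\frac23\Big)^{J-I}\frac n3\sum_{j\ge1}\Big(\frac34\Big)^j
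=\Big(\frac23\Big)^{J-I}n.\qedhere
\]
\end{proof}

Let $P_l$ be the subsemigroup of $K^+$ generated by $\tau,b_1,\dots,b_l$. Put $B_l=\N^3\times P_l$, where the three free commuting generators stand for $s,s',c$. By the commutation rules above, a word in $s,s',c,\tau,b_1,\dots,b_l$ is determined as a permutation by its image in $B_l$. In the case of $S^{(0)}$ we put $B_0=\N^2\times P_0$.

\begin{lemma}\label{count}
Let $J\ge1$ and $N=N_{k_J}$, and let $l$ be the number of marked levels below $k_J$. Suppose that $\mu_{k_J}\le M$ for all words of length at most $n$. Then
\[
g_{S^{(c)}}(n)\le(2^Jn+1)^{2N}(2M+2)^N\,E,
\]
where $E$ is the number of $M$-tuples of elements of $B_l$ whose lengths add up to at most $(l+1)n$. The same holds for $S^{(0)}$.
\end{lemma}

\begin{proof}
Since $m_{k_J}=2$, the interior exponents in a word of $\W_{k_J}$ are all equal to $1$. So our element is determined by the following data:
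\begin{enumerate}
\item the numbers $r(w)$ for all $w$ in $\W_0,\dots,\W_{k_J}$;
\item for each word of $\W_{k_J}$, the number of its syllables and, if there are any, the exponent $r_0\in\{0,1\}$;
\item the list of the images in $B_l$ of the syllables of $\W_{k_J}$.
\end{enumerate}
For $k\le k_J$ and $0\le\delta\le h$ we have $0\le\pi_k(\delta,h)\le2^Jh$. By (a), each of the at most $2N$ numbers in (1) lies between $0$ and $2^Jn$. There are at most $(2M+2)^N$ choices in (2). We pad the list (3) with identity elements to length $M$. By (b), there are at most $E$ such lists.
\end{proof}

We can now prove the theorems.

\begin{proof}[Proof of Theorem \ref{T1}]
Take $K$, $K^+$, $\tau$ and $R$ from Lemma \ref{derived}, and let $b_1,b_2,\dots$ enumerate $K^+$. Every semigroup $B_l$ has subexponential growth. So there are constants $C_l\ge1$ with
\[
g_{B_l}(j)\le C_l\exp\Big(\frac j{l(l+1)}\Big)\qquad\text{for all }j\ge0.
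\]
For each $l\geq 1$ choose $\varepsilon_l>0$ so small that
\[
\varepsilon_l\log C_l+\varepsilon_l\log\frac{e(l+1+\varepsilon_l)}{\varepsilon_l}\le\frac1l.
\]
Now we dilute the sequence $b_1,b_2,\dots$. Put $J_1=2$, and choose $J_{l+1}\ge J_l+2$ so large that
\[
(l+2)(2/3)^{J_{l+1}-1-J_l}\le\varepsilon_l.
\]
This fixes the marked levels and the element $c$.

Fix $l\geq1$, and put $J=J_{l+1}-1$ and $N=N_{k_J}$. The marked levels below $k_J$ are $n_1,\dots,n_l$, and they all lie below $k_{J_l}$. By (b), $\mu_{k_{J_l}}\le(l+1)n$. Lemma \ref{contraction} with $I=J_l$ gives
\[
\mu_{k_J}\le M:=\lceil\varepsilon_ln\rceil+2N.
\]
Put $L=(l+1)n$. The lengths of the entries of an $M$-tuple counted by $E$ can be chosen in $\binom{L+M}M$ ways. Therefore
\[
E\le\binom{L+M}M C_l^M\exp\Big(\frac L{l(l+1)}\Big)
\le\Big(\frac{e(L+M)}M\Big)^MC_l^M\,e^{n/l}.
\]
As $n\to\infty$, the numbers $J$ and $N$ stay fixed and $M/n\to\varepsilon_l$. So the first two factors in Lemma \ref{count} grow polynomially in $n$, and we obtain
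\[
\lim_{n\to\infty}\frac1n\log g_{S^{(c)}}(n)\le\frac2l.
\]
Since $l$ is arbitrary, $S^{(c)}$ has subexponential growth.

By Lemmas \ref{wreath}(1) and \ref{derived}, the commutator subgroup of $G^{(c)}$ contains $Q\wr\Z$. Lemma \ref{two} now gives a 2-generated semigroup of permutations that has subexponential growth and generates a group containing $Q\wr\Z$. This semigroup is cancellative, and the group it generates is its group of fractions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $K$ be the infinite cyclic group generated by $\tau$, and consider $S^{(0)}$. No level is marked, and $B_0=\N^3$.

The product of the moduli in block $i$ is $2^{i(i+1)/2+1}$. Hence $N_{k_J}\le2^{2J^3}$. For large $n$ put
\[
J=\Big\lfloor\big(\tfrac14\log_2n\big)^{1/3}\Big\rfloor,
\]
so that $N=N_{k_J}\le\sqrt n\le(2/3)^Jn$. Since $\mu_0\le n$, Lemma \ref{contraction} with $I=0$ gives
\[
\mu_{k_J}\le M:=\lceil4(2/3)^Jn\rceil.
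\]
We have $E=\binom{n+3M}{3M}$, and thus $\log E=O\big(J(2/3)^Jn\big)$. The other factors in Lemma \ref{count} contribute $O(\sqrt n\log n)$ to the logarithm. Therefore
\[
\log g_{S^{(0)}}(n)=O\big(J(2/3)^Jn\big).
\]

Let $S$ be the 2-generated semigroup obtained from $S^{(0)}$ by Lemma \ref{two}. Then $\log g_S(n)=O\big(J(2/3)^Jn\big)$ as well, which gives the stated bound for a suitable $\kappa>0$. By Lemmas \ref{wreath}(2) and \ref{two}, the group of fractions of $S$ contains $\Z\wr\Z$ and acts faithfully by order-preserving permutations of a totally ordered set. Hence it is right orderable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
For the first assertion take $P=Q$ in Theorem \ref{T1}. If $Q$ lies in the group of fractions $G$ of a finitely generated cancellative semigroup of subexponential growth, then $Q\wr\Z\subseteq G\wr\Z$, and $G\wr\Z\in\mathcal F$ by Theorem \ref{T1}.

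Let $S_1,S_2,\dots$ be such semigroups, with groups of fractions $G_1,G_2,\dots$. Their direct sum is a countable cancellative semigroup of locally subexponential growth, and its group of fractions is $\bigoplus_iG_i$. So Theorem \ref{T1} applies to it. The last assertion follows from these closure properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The hypothesis implies that $S$ has subexponential growth. Let $G$ be its group of fractions, and let $S_m$ be the set of products of at most $m$ generators of $S$.

Fix $0<\varepsilon<1$. There are arbitrarily large $n$ with $|S_{2n}|\le e^{\varepsilon\sqrt n}$. For such an $n$, some $m$ with $n\le m<2n$ satisfies
\[
|S_{m+1}|/|S_m|\le e^{\varepsilon/\sqrt n}\le1+\eta,\qquad\text{where }\eta=2\varepsilon/\sqrt n.
\]
For every generator $x$ we then have $|x^{-1}S_m\setminus S_m|=|xS_m\setminus S_m|\le\eta|S_m|$. Hence $|gS_m\setminus S_m|\le r\eta|S_m|$ for every $g\in G$ of length at most $r$.

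Take $r=\lceil1/\eta\rceil-1$, which is at least $\sqrt n/(4\varepsilon)$ for large $n$. Since $r\eta<1$, the set $gS_m$ meets $S_m$, and so $g\in S_mS_m^{-1}$. It follows that
\[
g_G(r)\le|S_m|^2\le e^{2\varepsilon\sqrt n}\le e^{8\varepsilon^2r}.
\]
Since $\varepsilon$ is arbitrary, $\inf_r g_G(r)^{1/r}=1$, and $G$ has subexponential growth.
\end{proof}

\end{document}
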